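\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}^3}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\CC}{R_{m,k}}
\newcommand{\hCC}{\widehat{R}_{m,k}}
\newcommand{\RP}{\mathcal{R}_P}
\newcommand{\RQ}{\mathcal{R}_Q}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Qd}{\mathcal{F}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

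\begin{document}
\title{The Willmore problem for surfaces with abelian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusner conjectured that Lawson's minimal surface $\xi_{g,1}\subset\s$ has the least Willmore energy $W$ among closed surfaces of genus $g$. Kusner, L\"u and Wang showed that each Lawson surface $\xi_{m,k}$ minimizes $W$ among embedded surfaces of its genus which are invariant under one of three groups of order $4(m+1)(k+1)$. We prove that the abelian rotation group $\Z_{m+1}\times\Z_{k+1}$, which has index $4$ in each of them, already suffices, and that the competitors may be equivariant immersions into $\R^4$. We also show that an embedded minimal surface of genus $mk$ with the reflection symmetries of $\xi_{m,k}$ is congruent to it.
\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy of a closed surface $M$ in $\R^4$ is the M\"obius invariant
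\[W(M)=\int_M|\h|^2,\]
which equals $\area(M)+\int_MH_{\s}^2$ when $M\subset\s$. The Willmore Problem is to find its minimizers in each genus. In $\s$ they exist \cite{Simon,BK}; they are round spheres in genus $0$, and M\"obius images of the Clifford torus in genus $1$, by Marques and Neves \cite{MN}. Lawson \cite{Lawson} constructed embedded minimal surfaces $\xi_{m,k}\subset\s$ of genus $mk$. Kusner \cite{Kusner} proved
\begin{equation}\label{eq:kusner}
\area(\xi_{m,k})<4\pi(k+1)\qquad(m\ge k\ge1),
\end{equation}
and conjectured that $\xi_{g,1}$ is the minimizer in genus $g$. For $g>1$ this is open.

Several related results are known.
\begin{itemize}
\item Kapouleas and Wiygul \cite{KaW} characterized $\xi_{m,k}$ among embedded minimal surfaces by its genus and its full symmetry group. Its Willmore stability is studied by Kusner and Wang \cite{KW}.
\item Ni and Wang \cite{NW} recently proved the genus $1$ inequality in every codimension.
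\item Kusner, L\"u and Wang \cite{KLW} proved that $\xi_{m,k}$ is the unique $W$-minimizer among embedded surfaces of genus $mk$ invariant under one of three groups $\widetilde G_{m,k}$, $G^P_{m,k}$, $G^Q_{m,k}$ of order $4(m+1)(k+1)$. This is the closest earlier result. Their common index-$2$ subgroup $G_{m,k}$ was left open there, a previous argument for it having been incomplete.
\end{itemize}
In \cite{KLW} the symmetries force a competitor to contain the great circles of Lawson's construction, and the Plateau problem then bounds its \emph{area} from below. This leads to the question:
\begin{center}
\emph{Is $\xi_{m,k}$ still the minimizer when the symmetry allows\\ competitors of arbitrarily small area?}
\end{center}
We answer it for the group $\CC\cong\Z_{m+1}\times\Z_{k+1}$ generated by
\[\RP(z_1,z_2)=(e^{\frac{2\pi i}{m+1}}z_1,z_2),\qquad \RQ(z_1,z_2)=(z_1,e^{\frac{2\pi i}{k+1}}z_2).\]
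It has index $4$ in the three groups above, and index $2$ in $G_{m,k}$. We assume throughout that $m\ge k\ge1$ and $mk>1$; the case $mk=1$ of the first theorem is contained in \cite{MN}.

\begin{theorem}\label{th}
Let $M\subset\s$ be a closed, connected, embedded surface of genus $mk$, invariant under a group M\"obius conjugate to $\CC$. Then
\[W(M)\ge W(\xi_{m,k})=\area(\xi_{m,k}),\]
with equality if and only if $M$ is M\"obius congruent to $\xi_{m,k}$.
\end{theorem}

When $m+1$ and $k+1$ are coprime, $\CC$ is cyclic. So for even $g$, Kusner's conjecture holds among surfaces invariant under the single isometry $(z_1,z_2)\mapsto(e^{2\pi i/(g+1)}z_1,-z_2)$. Embeddedness serves only to identify the group action, and one more codimension is allowed.

\begin{theorem}\label{th-imm}
Every smooth $\CC$-equivariant immersion $f:\xi_{m,k}\to\R^4$ satisfies $W(f)\ge\area(\xi_{m,k})$. Equality holds if and only if $f$ parametrizes a dilate of a congruent copy of $\xi_{m,k}$.
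\end{theorem}

The proof also shows that the ``wings'' of $\xi_{m,k}$ cannot be flapped while keeping its reflection group $\hCC$, the product of the dihedral groups of orders $2(m+1)$ and $2(k+1)$. This question was raised in \cite[Section 4]{KLW}.

\begin{theorem}\label{th-wing}
A closed, connected, embedded, $\hCC$-invariant minimal surface of genus $mk$ in $\s$ is congruent to $\xi_{m,k}$.
\end{theorem}

Our method is to forget the surface and keep one of its two Gauss maps. That $W$ is the holomorphic energy of either Gauss map is classical \cite{HO}. Minimizing this energy is akin to bounding $W$ by Dirac eigenvalues \cite{FLPP,Ammann}. The point here is that the two Gauss maps lie in different equivariant classes, which confines the conformal structure of one of them to half of the moduli space. On that half the minimum is attained, and the minimizer has enough extra symmetry to be recognized.

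To find this symmetry we use the flat connections of Hitchin and Bobenko \cite{Hitchin,Bobenko}, with a determinant argument modelled on Heller's treatment of dressing \cite{Heller}. We then compare two solutions of the sinh-Gordon equation, in the spirit of \cite{GM}; such pairs describe minimal surfaces in $\mathbb S^2\times\mathbb S^2$ \cite{TU}. The last step adapts the first-eigenfunction argument of Montiel and Ros \cite{MR}.

\medskip
\noindent\textbf{Plan of the paper.}
Section 2 describes the quotient orbifold of a symmetric surface and its Gauss maps. Section 3 solves the minimization problem for equivariant maps and shows that a minimizer comes from a minimal surface with mirror symmetry. Section 4 identifies that surface, proves the three theorems, and states what remains open.

\section{On $\CC$-symmetric surfaces and their Gauss maps}

Put $a=m+1$, $b=k+1$, $\alpha=1/a$ and $\beta=1/b$. Thus $a\ge3$, $\alpha\le\beta$ and $\alpha+\beta<1$. The rotations $\RP$ and $\RQ$ fix the great circles $\gamma=\{z_1=0\}$ and $\gamma^\perp=\{z_2=0\}$. The group $\hCC$ is generated by the reflections $\tau_1,\dots,\tau_4$ in the great spheres
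\[\{z_1\in\R\},\quad\{z_1\in e^{i\pi\alpha}\R\},\quad\{z_2\in\R\},\quad\{z_2\in e^{i\pi\beta}\R\}.\]
We place $\xi_{m,k}$ so that it is $\hCC$-invariant; see \cite[Section 2]{KLW}. We will use the Li--Yau inequality \cite{LY}: a closed immersed surface with a point of multiplicity $j$ has $W\ge4\pi j$.

\subsection{The quotient orbifold}
For $\lambda\in\C\setminus\{0,1\}$ consider the smooth curve of genus $mk$
\[\Sigma_\lambda=\{(x,y)\in\hC\times\hC:\ y^b(x^a-\lambda)=x^a-1\}.\]
Let $\RP$ multiply $x$ by $e^{2\pi i\alpha}$, and let $\RQ$ multiply $y$ by $e^{2\pi i\beta}$. The quotient $X=X_\lambda$ is the sphere with coordinate $t=x^a$ and with cone points
\[P_0=0,\ P_1=\infty\ \text{ of order }a,\qquad Q_0=1,\ Q_1=\lambda\ \text{ of order }b.\]
A cone point of order $n$ has \emph{weight} $1/n$. The orbifold Euler number is $2(\alpha+\beta-1)$. Write $X=\D/\Gamma$, where the disk $\D$ is the universal cover of $\Sigma_\lambda$. For $p\in\D$ over a cone point of order $n$, let $r_p\in\Gamma$ be the rotation by $2\pi/n$ about $p$. These rotations generate $\Gamma$.

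\begin{lemma}\label{lem:top}
A closed, connected, embedded, $\CC$-invariant surface $M\subset\s$ of genus $mk$ is equivariantly conformal to some $\Sigma_\lambda$. It meets $\gamma$ only over $P_0,P_1$, and $\gamma^\perp$ only over $Q_0,Q_1$.
\end{lemma}

\begin{proof}
Since $a\ge3$, $M$ meets $\gamma$ orthogonally, say in $bv_1$ points, and $\RP$ preserves the two sides of $M$. Suppose $\RQ$ exchanges them. Then $\gamma^\perp\subset M$, so $b=2$, and $v_1$ is odd. If $M/\langle\RP\rangle$ has genus $g'$, Riemann--Hurwitz gives $a-1=ag'+(a-1)(v_1-1)$, which is impossible.

So $\CC$ preserves the sides and the orientation of $M$. Hence $M$ meets $\gamma^\perp$ orthogonally, in $av_2$ points, and $v_1,v_2$ are even. If $M/\CC$ has genus $\hat g$, Riemann--Hurwitz reads
\[2ab\,\hat g+b(a-1)(v_1-2)+a(b-1)(v_2-2)=0.\]
If $\hat g\ge1$, this forces $v_1=v_2=0$, $\hat g=1$ and $ab=a+b$, contrary to $a\ge3$. So $\hat g=0$. Then $\CC$ is generated by point stabilizers, so $v_1,v_2\ge2$, and therefore $v_1=v_2=2$. Consecutive crossings of an axis have opposite signs, so each generator rotates $TM$ by opposite angles along its two orbits of fixed points. Thus $M\to M/\CC$ has the same monodromy as $\Sigma_\lambda\to X_\lambda$.
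\end{proof}

The involution $\iota(t)=\lambda/t$ exchanges $P_0$ with $P_1$, and $Q_0$ with $Q_1$. When $|\lambda|=1$ it is the product of the commuting reflections
\[\sigma(t)=1/\bar t,\qquad\sigma'(t)=\lambda\bar t.\]
Their mirrors cut $X$ into four quadrilaterals. Let $\Qd\subset\D$ be a lift of the one with vertices at $P_0$ and $Q_0$. Its sides $e_1,e_2$ meet at a point $P$ over $P_0$ at the angle $\pi\alpha$. Its sides $e_3,e_4$ meet at a point $Q$ over $Q_0$ at the angle $\pi\beta$. We number them so that $e_1$ meets $e_3$.

For $|\lambda|=1$, call a conformal minimal immersion $f=(z_1,z_2):\D\to\s$ \emph{reflective} if
\begin{enumerate}
\item[(a)] $f$ intertwines the reflection in $e_i$ with $\tau_i$, for $i=1,\dots,4$;
\item[(b)] on $\Qd$, the function $z_1$ vanishes only at $P$, and $z_2$ only at $Q$.
\end{enumerate}
By (a), $\Gamma$ acts through $\CC$, and the rotations $r_p$ over $P_0,P_1$ have mutually inverse images, as do those over $Q_0,Q_1$. So $f$ descends to $\Sigma_\lambda$, which consists of $4ab$ copies of $\Qd$. By the area of $f$ we mean its area on $\Sigma_\lambda$.

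\subsection{Equivariant maps to the sphere}
Give $\hC$ the round metric of curvature $1$. For a smooth map $N:\D\to\hC$ and a conformal coordinate $w$, put
\[\HH=\frac{4|N_w|^2}{(1+|N|^2)^2},\qquad \LL=\frac{4|N_{\bar w}|^2}{(1+|N|^2)^2},\qquad q_N=\frac{4N_w\overline{N_{\bar w}}}{(1+|N|^2)^2}\,dw^2,\]
and $h_N=\HH|dw|^2$. The pulled-back metric is $(\HH+\LL)|dw|^2+2\Re q_N$, and the Jacobian is $\HH-\LL$. Both are determined by $(h_N,q_N)$ where $\HH>0$. Harmonic maps are real analytic, so we have the following rigidity:
\begin{equation}\label{eq:rigid}
\parbox{0.82\textwidth}{\emph{two harmonic maps with the same $h_N>0$ and $q_N$, and with Jacobian not identically zero, differ by a rotation.}}
\end{equation}

Call $N$ \emph{equivariant} if $N\circ\delta=\chi(\delta)N$ for a character $\chi:\Gamma\to U(1)$, and each cone point is either
\begin{align*}
&\text{\emph{north}:}\quad N(p)=0,\ \ \chi(r_p)=e^{2\pi i/n},\quad\text{or}\\
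&\text{\emph{south}:}\quad N(p)=\infty,\ \ \chi(r_p)=e^{-2\pi i/n},
\end{align*}
where $p$ lies over it and $n$ is its order. For such $N$ and a domain $D\subset X$ define
\[E(N)=ab\int_X\HH,\qquad d(N;D)=\frac1{4\pi}\int_D(\HH-\LL),\qquad d(N)=d(N;X).\]
Clearly
\begin{equation}\label{eq:Ed}
E(N)\ge4\pi ab\;d(N;D).
\end{equation}

\begin{lemma}\label{lem:deg}
Modulo $\Z$, the number $d(N)$ is the total weight of the north points. Let $D\subset X$ be a disk with no cone point on $\partial D$, and suppose $N|_{\partial D}$ has length $\ell\le1$. Then modulo $\Z$, and up to an error $O(\ell)$, the number $d(N;D)$ is the total weight of either the north points or the south points in $D$.
\end{lemma}

\begin{proof}
Away from $N=\infty$ the area form has the rotation invariant primitive $\frac{2|N|^2}{1+|N|^2}\,d\arg N$. Perturb $N$ equivariantly so that it has finitely many poles on $X$, and apply Stokes' theorem. An ordinary pole contributes an integer to $d$. At a south point of order $n$, the winding number of $1/N$ on $\D$ is congruent to $1$ modulo $n$, so the contribution lies in $1/n+\Z$. The same holds with zeros in place of poles. Finally, $N(\partial D)$ stays at distance at least $1$ from one of $0,\infty$, and the corresponding boundary term is $O(\ell)$.
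\end{proof}

Call $N$ \emph{admissible for $\lambda$} if $P_0,Q_0$ are north, $P_1,Q_1$ are south, and $d(N)=\alpha+\beta-1$. Such a map descends to $\Sigma_\lambda$, where it has degree $1-mk$. Its Dirichlet energy is $2E(N)$ plus a constant. Set
\[\Lambda(\lambda)=\inf\{E(N):N\text{ admissible for }\lambda\},\qquad \Lambda_*=\inf_{|\lambda|\le1}\Lambda(\lambda).\]
The change of coordinate $t\mapsto t/\lambda$ shows that exchanging the roles of $Q_0$ and $Q_1$ replaces $\lambda$ by $1/\lambda$.

\subsection{The two Gauss maps}
Let $f$ be an oriented immersed surface in $\R^4$ with metric $ds^2$ and complex structure $J$. Its Gauss maps $G_\pm$ are the normalized self-dual and anti-self-dual parts of the tangent bivector. They take values in the unit spheres of $\Lambda^2_\pm\R^4$.

Choose a positive orthonormal normal frame $n_1,n_2$, with shape operators $A_1,A_2$. The map $Y\mapsto\sqrt2(Y\wedge n_1)_\pm$ is an isometry from the tangent plane of $f$ to that of the sphere at $G_\pm$, and we orient the spheres by it. The derivative of the tangent bivector along $Y$ is $-\sum_j(JA_jY)\wedge n_j$, and $(Y\wedge n_2)_\pm=\pm(JY\wedge n_1)_\pm$. Hence
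\[dG_\pm=-J(A_1\pm JA_2).\]
It follows, as in \cite{HO}, that
\begin{equation}\label{eq:gauss1}
h_{G_\pm}=|\h|^2ds^2,\qquad\det dG_++\det dG_-=2K.
\end{equation}
Where $\h\ne0$, take $n_1=\h/|\h|$ and write the trace-free part of $A_j$ as $\Re\phi_j$ for a quadratic differential $\phi_j$. Then
\begin{equation}\label{eq:gauss2}
q_{G_\pm}=|\h|(\phi_1\mp i\phi_2).
\end{equation}
By Ruh and Vilms \cite{RV}, both $G_\pm$ are harmonic if and only if $\h$ is parallel.

\begin{proposition}\label{prop:gauss}
Let $f=(z_1,z_2):\Sigma_\lambda\to\C^2$ be an equivariant conformal immersion with $W(f)<4\pi b$. After possibly conjugating $z_2$ when $b=2$, the map $G_+$ is admissible for $\lambda$, the map $G_-$ is admissible for $1/\lambda$, and $E(G_\pm)=W(f)$. In particular
\[\Lambda_*\le W(f),\qquad\Lambda_*\le\area(\xi_{m,k})<4\pi b.\]
\end{proposition}

\begin{proof}
By equivariance, the tangent plane over $P_0$ and $P_1$ is $\C\times0$, with the complex and the opposite orientation respectively. Over $Q_0$ and $Q_1$ it is $0\times\C$, and the same statement on orientations holds if $b\ge3$.

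Suppose $b=2$. A zero of $z_2$ not fixed by $\RQ$ would give a double point, which the Li--Yau inequality excludes. The indices of the zeros of $z_2$ sum to $0$, so the orientations over $Q_0$ and $Q_1$ are opposite. Conjugating $z_2$, which commutes with $\CC$ in this case, makes the first one complex.

Let $\omega_\pm$ be the Gauss images of $\C\times0$. The group $\CC$ rotates the two spheres about $\omega_\pm$. We have $G_+=\omega_+$ over $P_0,Q_0$ and $G_-=\omega_-$ over $P_0,Q_1$, with the antipodal values over the remaining cone points. At a point $p$ over a cone point, $r_p$ fixes the normal plane. It therefore rotates the tangent plane at $G_\pm(p)$ by $+2\pi/n$. So in stereographic coordinates centered at $\omega_\pm$, the maps $G_\pm$ are equivariant with the required north points.

By \eqref{eq:gauss1}, $E(G_\pm)=W(f)$ and $d(G_+)+d(G_-)=2(\alpha+\beta-1)$. Each $d(G_\pm)$ lies in $\alpha+\beta+\Z$ by Lemma \ref{lem:deg}, and is less than $\alpha$ by \eqref{eq:Ed}. So both equal $\alpha+\beta-1$.

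One of $\lambda,1/\lambda$ lies in the closed unit disk, so $\Lambda_*\le W(f)$. This applies to $\xi_{m,k}$ by Lemma \ref{lem:top} and \eqref{eq:kusner}.
\end{proof}

\section{Energy-minimizing equivariant maps to the sphere}

A \emph{minimizer} is a pair $(\lambda,N)$ with $|\lambda|\le1$, $N$ admissible for $\lambda$, and $E(N)=\Lambda_*$. The map $N$ is then harmonic, because its tension field is an equivariant variation. The goal of this section is the following.

\begin{theorem}\label{thm:min}
A minimizer exists. Every minimizer has $|\lambda|=1$, $q_N\neq0$ and $\sigma^*q_N=-\overline{q_N}$. Moreover, $h_N$ and $\Im q_N$ are the first and second fundamental forms of a reflective minimal immersion of area $\Lambda_*$.
\end{theorem}

We first show that every loss of compactness costs at least $4\pi b$.

\begin{lemma}\label{lem:exist}
A minimizer exists.
\end{lemma}

\begin{proof}
Consider admissible maps $N_j$ of bounded energy and disks $D_j\subset X_{\lambda_j}$ such that the length of $N_j|_{\partial D_j}$ tends to $0$ and $d(N_j;D_j)\to d_1$. Suppose that either
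\begin{enumerate}
\item[(i)] $D_j$ contains exactly one north point and one south point, or
\item[(ii)] $D_j$ contains at most one cone point, and $d_1\ne0$.
\end{enumerate}
By Lemma \ref{lem:deg}, $d_1$ is a nonzero element of $\Z\cup(\alpha+\Z)\cup(\beta+\Z)$. So either $d_1\ge\alpha$ or $d_1\le\beta-1$. In the second case the complement of $D_j$ has limiting degree $\alpha+\beta-1-d_1\ge\alpha$. In both cases \eqref{eq:Ed} gives
\begin{equation}\label{eq:thr}
\liminf E(N_j)\ge4\pi b.
\end{equation}

If $\lambda_j\to0$, annuli of diverging modulus separate $\{P_0,Q_1\}$ from the other two cone points. If $\lambda_j\to1$, the same holds for $\{Q_0,Q_1\}$. By the length--area inequality, these annuli contain circles whose images have length tending to $0$, so (i) holds along a subsequence. Hence $\liminf\Lambda\ge4\pi b>\Lambda_*$ at $0$ and at $1$. Nearby orbifolds are related by diffeomorphisms of dilatation near $1$, so $\Lambda$ is continuous. Thus $\Lambda(\lambda)=\Lambda_*$ for some $\lambda$ with $|\lambda|\le1$.

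Fix this $\lambda$ and an invariant conformal metric on $\Sigma_\lambda$. For $p>1$, minimize $\int(1+|dN|^2)^p$ among admissible maps of class $W^{1,2p}$; admissibility is preserved by uniform limits. The resulting maps are critical without the symmetry constraint, and $E\to\Lambda_*$ as $p\to1$. By Sacks and Uhlenbeck \cite{SU}, either a subsequence converges in $C^1$ to a smooth harmonic map, or rescaling about points of maximal gradient produces a nonconstant harmonic map $\mathbb S^2\to\mathbb S^2$. Such a bubble has nonzero degree.

In the second case, take balls of slowly growing radius in the rescaled metric. Center them at a fixed point of the action if one stays at bounded rescaled distance. They project to disks satisfying (ii), and \eqref{eq:thr} contradicts $\Lambda_*<4\pi b$. So the first case holds, and the limit is a minimizer.
\end{proof}

From now on $(\lambda,N)$ is any minimizer, $h=h_N$ and $q=q_N$.

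\begin{lemma}\label{lem:loc}
We have $q\ne0$, $|\lambda|=1$, $\iota^*q=q$ and $\sigma^*q=-\bar q$. If $a=b$, then $|\lambda-1|>1$. The metric $h=e^{2u}|dw|^2$ is everywhere positive, and with $q=\varphi\,dw^2$,
\begin{equation}\label{eq:sinh}
\Delta u+e^{2u}-|\varphi|^2e^{-2u}=0.
\end{equation}
\end{lemma}

\begin{proof}
The Hopf differential $q$ is holomorphic on $\Sigma_\lambda$ and invariant, so
\begin{equation}\label{eq:q}
q=\frac{c\,(\lambda-1)\,dt^2}{t(t-1)(t-\lambda)},\qquad c\in\C.
\end{equation}
In particular $\iota^*q=q$. If $c=0$, then $N$ is antiholomorphic, since its degree is negative. By equivariance it vanishes to order at least $a-1$ over $P_0$, and at least $b-1$ over $Q_0$. Then $d(N)\le\alpha+\beta-2$, which is false. So $c\ne0$.

Now $\partial N$ is a nontrivial holomorphic section of a line bundle of degree $(2mk-2)+2(1-mk)=0$ on $\Sigma_\lambda$ (compare \cite{EW}). It therefore has no zeros. Equation \eqref{eq:sinh} is the Bochner formula $\Delta\log\HH=-2(\HH-\LL)$.

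Move $Q_1$ to $\lambda+\epsilon$ by a map $t\mapsto t+\epsilon\eta(t)$, where $\eta$ is a cutoff function equal to $1$ near $\lambda$, and transplant $N$. The first variation of energy is the pairing of $q$ with the Beltrami differential $\epsilon\eta_{\bar t}$. This is a nonzero real multiple of $\Re(\epsilon\operatorname{Res}_\lambda q)=\Re(\epsilon c/\lambda)$. So it vanishes along only one real line of directions $\epsilon$. Hence $|\lambda|=1$, and taking $\epsilon=i\lambda$ shows that $c$ is real. Substitution in \eqref{eq:q} gives $\sigma^*q=-\bar q$.

If $a=b$, the map $t\mapsto1-t$ shows that $\Lambda(1-\lambda')=\Lambda(\lambda')$ for all $\lambda'$. So $\Lambda\ge\Lambda_*$ on the disk $|\lambda'-1|\le1$ as well. If $\lambda$ were inside this disk, or on its boundary circle, the first variation would vanish in two independent directions. Hence $|\lambda-1|>1$.
\end{proof}

To find symmetries of $h$ we use the linear system \cite{Hitchin,Bobenko}
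\begin{equation}\label{eq:lax}
\Psi_w=U_\mu\Psi,\qquad\Psi_{\bar w}=V_\mu\Psi,\qquad\Psi=(\psi_1,\psi_2)^T,\quad\mu\in\C^*,
\end{equation}
where
\[U_\mu=\frac12\begin{pmatrix}-u_w&\mu^{-1}e^u\\-\varphi e^{-u}&u_w\end{pmatrix},\qquad
V_\mu=\frac12\begin{pmatrix}u_{\bar w}&\bar\varphi e^{-u}\\-\mu e^u&-u_{\bar w}\end{pmatrix}=-(U_{1/\bar\mu})^*.\]
Its compatibility condition is \eqref{eq:sinh}, so it has a $2$-dimensional space of solutions on $\D$.

For $\delta\in SU(1,1)$ the derivative $\delta'$ has a distinguished square root. Put $\theta_\delta=(\delta'/|\delta'|)^{1/2}$ and $\Theta_\delta=\operatorname{diag}(\bar\theta_\delta,\theta_\delta)$. The map $\Psi\mapsto\Theta_\delta\,(\Psi\circ\delta)$ takes solutions for $(h,q)$ to solutions for $(\delta^*h,\delta^*q)$. So the preimage $\widehat\Gamma\subset SU(1,1)$ of $\Gamma$ acts on the solutions. This gives a representation $\rho_\mu:\widehat\Gamma\to SL_2(\C)$ with $\rho_\mu(-I)=-I$. We lift $r_p$ so that $\theta_{r_p}(p)=e^{i\pi/n}$. Evaluating solutions at $p$ shows that $\rho_\mu(r_p)$ has eigenvalues $e^{\pm i\pi/n}$.

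\begin{lemma}\label{lem:irr}
If $|\mu|\ne1$, then $\rho_\mu$ is irreducible.
\end{lemma}

\begin{proof}
For a nonzero solution $\Psi$, define the smooth map $N'=\mu\psi_1/\bar\psi_2$ into $\hC$. From \eqref{eq:lax},
\[N'_w=\frac{e^u(|\mu\psi_1|^2+|\psi_2|^2)}{2\bar\psi_2^2},\qquad
N'_{\bar w}=\frac{\mu\bar\varphi e^{-u}(|\psi_1|^2+|\psi_2|^2)}{2\bar\psi_2^2}.\]
Therefore
\begin{equation}\label{eq:dress}
h_{N'}=h,\qquad q_{N'}=\frac q\mu\cdot\frac{|\mu|^2+|N'|^2}{1+|N'|^2}.
\end{equation}

Suppose $\Theta_\delta(\Psi\circ\delta)=\chi(\delta)\Psi$ for all $\delta\in\widehat\Gamma$. The character $\chi$ is unitary, since $\widehat\Gamma$ is generated by elements of finite order. Thus $N'\circ\delta=\chi(\delta)^2N'$. At a point $p$ over a cone point, either $\psi_1(p)=0$ and $\chi(r_p)=e^{i\pi/n}$, or $\psi_2(p)=0$ and $\chi(r_p)=e^{-i\pi/n}$. So $N'$ is equivariant, and $E(N')=\Lambda_*$.

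Since $\partial N'$ has no zeros, it identifies the tangent bundle with the pullback of $T\hC$. Hence $d(N')$ is half the orbifold Euler number, namely $\alpha+\beta-1$. By Lemma \ref{lem:deg} and $\alpha+\beta<1$, the north points have total weight exactly $\alpha+\beta$. Replacing $N'$ by $1/N'$ if necessary, which changes neither $h_{N'}$ nor $q_{N'}$, we may assume that $P_0$ is north. The set of north points is then $\{P_0,Q_0\}$ or $\{P_0,Q_1\}$, or possibly $\{P_0,P_1\}$ if $a=b$.

In the last case, the map $t\mapsto t/(t-1)$ makes $N'$ admissible for $\lambda/(\lambda-1)$. By Lemma \ref{lem:loc} this parameter has modulus less than $1$, which the same lemma forbids for a minimizer. In the first two cases $N'$ is a minimizer for $\lambda$ or $1/\lambda$. So $q_{N'}$ is holomorphic, and the real factor in \eqref{eq:dress} is constant. Since $N'$ takes both values $0$ and $\infty$, we get $|\mu|=1$.
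\end{proof}

\begin{lemma}\label{lem:iota}
$\iota^*h=h$.
\end{lemma}

\begin{proof}
Lift $\iota$ to a halfturn of $\D$, and then to an element $j\in SU(1,1)$; thus $j^2=-I$. Write $j^*h=e^{2\tilde u}|dw|^2$. Since $j^*q=q$, the function $\tilde u$ defines a second system $\widetilde U_\mu,\widetilde V_\mu$ with the same $\varphi$. Its representation $\tilde\rho_\mu$ is $\rho_\mu$ composed with conjugation by $j$.

\emph{Step 1: $\rho_\mu$ and $\tilde\rho_\mu$ have the same character.}
Join a fixed point of $\iota$ to the cone points by four disjoint arcs which $\iota$ permutes. This gives rotations $r_1,\dots,r_4$ generating $\Gamma$, with $r_1r_2r_3r_4=1$ and $jr_ij^{-1}=r_{i+2}$. The element $r_1r_2j$ is then an involution of $\D$, so its square in $SU(1,1)$ is $-I$. Consequently our lifts satisfy $r_1r_2r_3r_4=(r_1r_2j)^2j^{-2}=I$.

The matrices $M_i=\rho_\mu(r_i)$ thus satisfy $M_1M_2M_3M_4=I$ and $\tr M_i=\tr M_{i+2}$. The character of a triple in $SL_2(\C)$ is determined by the seven traces of
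\[M_1,\ M_2,\ M_3,\ M_1M_2,\ M_2M_3,\ M_1M_3,\ M_1M_2M_3\]
(see \cite{Goldman}). Since $\tr M=\tr M^{-1}$, all seven are unchanged by the shift $M_i\mapsto M_{i+2}$.

\emph{Step 2: a polynomial intertwiner.}
Intertwiners from $\rho_\mu$ to $\tilde\rho_\mu$ correspond to matrix functions $G$ on $\D$ such that $G=\Theta_\delta(G\circ\delta)\Theta_\delta^{-1}$ for all $\delta\in\widehat\Gamma$, and
\begin{equation}\label{eq:G}
\mu\,(G_w-\widetilde U_\mu G+GU_\mu)=0,\qquad G_{\bar w}-\widetilde V_\mu G+GV_\mu=0.
\end{equation}
For $|\mu|\ne0,1$, Step 1 and Lemma \ref{lem:irr} show that these form a line, spanned by an invertible $G$.

Regard $G$ as an element of the Hilbert space $\mathcal E$ of invariant $W^{1,2}$ sections of a vector bundle over $\Sigma_\lambda$. The operator in \eqref{eq:G} is polynomial in $\mu$, and its second component is elliptic. So for every $\mu_0\in\C$ it has finite-dimensional kernel and closed range. Near $\mu_0$, Lyapunov--Schmidt reduction turns \eqref{eq:G} into a holomorphic family of linear equations in finitely many unknowns. The same holds near $\infty$, after dividing both equations by $\mu$. Our lines therefore extend to a holomorphic line subbundle of $\hC\times\mathcal E$. It is isomorphic to $\mathcal O(-l)$ for some $l\ge0$, so it is spanned by a polynomial solution
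\[G(\mu)=G_0+\dots+G_l\mu^l,\qquad G_l\ne0,\quad G(\mu)\ne0\ \text{ for all }\mu\in\C.\]
The matrices in \eqref{eq:lax} are trace-free, so $\det G(\mu)$ does not depend on $w$. It is a polynomial in $\mu$ with no zeros in $\{|\mu|\ne0,1\}$.

\emph{Step 3: $l=0$.}
Let $\adj$ denote the adjugate. Since $V_\mu=-(U_{1/\bar\mu})^*$, the polynomial $\mu^l(\adj G(1/\bar\mu))^*$ has the same properties as $G(\mu)$. So it is a nonzero constant multiple of $G(\mu)$. For $|\mu|=1$, this makes $GG^*$ a multiple of $(\det G)I$, and hence $\det G(\mu)\ne0$. It also shows that $G_l$ is a nonzero multiple of $(\adj G_0)^*$.

At $\mu=0$, the first equation in \eqref{eq:G} says that $G_0=(g_{ij})$ satisfies
\begin{equation}\label{eq:G0}
g_{21}=0,\qquad e^{\tilde u}g_{22}=e^ug_{11}.
\end{equation}
If $\det G_0=0$, then only $g_{12}$ is nonzero. The second equation says that $e^{-(u+\tilde u)/2}g_{12}$ is holomorphic. By the transformation rule for $G$, this function is the coefficient of a holomorphic vector field on $\Sigma_\lambda$. It vanishes because $mk>1$, contradicting $G_0\ne0$.

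So $\det G(\mu)$ is a polynomial of degree exactly $2l$ without zeros, and $l=0$. Now the coefficient of $\mu$ in the second equation of \eqref{eq:G} gives $e^{\tilde u}g_{11}=e^ug_{22}$. Together with \eqref{eq:G0} and $g_{11}g_{22}\ne0$, this yields $\tilde u=u$.
\end{proof}

\begin{lemma}\label{lem:sigma}
$\sigma^*h=\sigma'^*h=h$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:iota}, $\sigma^*h=\sigma'^*h$. Write this metric as $e^{2u_1}|dw|^2$. Then $v=u-u_1$ vanishes on both mirrors, and hence on $\partial\Qd$. Since $|\sigma^*q|=|q|$, the function $u_1$ also solves \eqref{eq:sinh}. Subtracting the two equations gives
\[\Delta v+\varrho\tanh v=0,\qquad\varrho=e^{2u}+e^{2u_1}+|\varphi|^2(e^{-2u}+e^{-2u_1}).\]

By \eqref{eq:sinh}, each of the four terms $\varrho_i$ of $\varrho$ satisfies $\Delta\log\varrho_i\ge-2\varrho_i$ away from the zeros of $\varphi$. Hence
\[\Delta\log\varrho\ge\varrho^{-1}\sum\varrho_i\,\Delta\log\varrho_i\ge-2\varrho,\]
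so the smooth metric $\varrho|dw|^2$ has curvature at most $1$. The images of $\Qd$ and $\sigma\Qd$ in $X$ form a fundamental domain for $\iota$. Using $\Lambda_*<4\pi b$, we find
\[\int_\Qd\varrho=\frac12\int_X(\HH+\LL)=\frac{\Lambda_*}{ab}+2\pi(1-\alpha-\beta)<2\pi(1+\alpha-\beta)\le2\pi.\]

A simply connected domain with curvature at most $1$ and area at most $2\pi$ has first Dirichlet eigenvalue at least $2$ \cite{Bandle,BdC}. Thus
\[2\int_\Qd\varrho v^2\le\int_\Qd|\nabla v|^2=\int_\Qd\varrho\,v\tanh v\le\int_\Qd\varrho v^2,\]
and $v=0$ on $\Qd$. By symmetry $v=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Only the last assertion remains. Equation \eqref{eq:sinh} and the holomorphy of $q$ are the Gauss and Codazzi equations of a minimal immersion $f:\D\to\s$ with fundamental forms $h$ and $\Im q$. By Lemmas \ref{lem:loc} and \ref{lem:sigma}, both forms are invariant under the reflection in each side $e_i$. That reflection is therefore induced by an isometry of $\s$ which, along $e_i$, fixes the position, tangent and normal vectors and reverses the conormal. This isometry is the reflection in the great sphere orthogonal to the conormal. The two conormals at $P$ span the tangent plane $T_P\subset\R^4$, and their mirrors meet at the angle $\pi\alpha$. The same holds for $T_Q$, with the angle $\pi\beta$.

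We claim that $T_P\perp T_Q$. By \eqref{eq:gauss1} and \eqref{eq:gauss2}, the Gauss maps of $f$ are harmonic maps with data $(h,q)$ and $(h,-q)$, in some order. Lift $\sigma$ to the reflection in $e_3$. The harmonic maps $N$ and $\overline{N\circ\sigma}$ have these same data, so by \eqref{eq:rigid} they are the Gauss maps up to rotations. The first takes the values $0,0$ at $P,Q$, and the second takes the values $\infty,0$. So one Gauss map has equal values at $P$ and $Q$, and the other has antipodal values. This says that $T_Q=T_P^\perp$.

After an isometry, $T_P=\C\times0$, $T_Q=0\times\C$, and the four reflections are $\tau_1,\dots,\tau_4$. This proves (a), and the area of $f$ is $E(N)=\Lambda_*<4\pi b$. A zero of $z_1$ not fixed by $\RP$ would give a point of multiplicity at least $a$. A zero of $z_2$ not fixed by $\RQ$ would give a point of multiplicity at least $b$. The Li--Yau inequality excludes both, which proves (b).
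\end{proof}

\section{Uniqueness of symmetric minimal surfaces and $W$-minimizers}

\begin{proposition}\label{prop:uniq}
Any two reflective minimal immersions are congruent.
\end{proposition}

\begin{proof}
Identify $\Qd$ conformally with a rectangle $[0,s]\times[0,1]$, whose bottom, left, right and top sides are $e_1,e_2,e_3,e_4$. For any $s>0$, let $\mathcal D(s)$ be the least Dirichlet energy of a $W^{1,2}$ map from this rectangle to $\s$ which takes each $e_i$ into the mirror of $\tau_i$. The minimum is attained by the direct method, and $\mathcal D$ is continuous.

By reflection, such maps are the $\hCC$-equivariant maps on the closed Riemann surface glued from $4ab$ copies of the rectangle. Let $w=x+iy$ be the coordinate on the rectangle. On the closed surface, the $\CC$-invariant holomorphic quadratic differentials form the line spanned by $dw^2$. Those which are real along the sides are the real multiples of $dw^2$.

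Let $f=(z_1,z_2)$ be reflective, with modulus $s$.

\emph{Step 1: $f$ attains $\mathcal D(s)$, and every $F$ attaining it has $|\nabla F|=|\nabla f|$.}
By (b), the function $\vartheta=\arg z_1$ is defined on $\Qd\setminus\{P\}$. The equation $\Delta z_1=-|\nabla f|^2z_1$ gives $\operatorname{div}(|z_1|^2\nabla\vartheta)=0$. Moreover, $\vartheta$ is constant on $e_1$ and on $e_2$, and it is even across $e_3$ and $e_4$. Since $f$ is a conformal immersion at $P$, the limiting values of $\vartheta$ at $P$ fill an interval of length $\pi\alpha$ between the two constants. After an isometry preserving the mirrors, the maximum principle gives $0<\vartheta<\pi\alpha$ inside $\Qd$.

Consider the quotient $\int|\nabla\zeta|^2\big/\int|\nabla f|^2|\zeta|^2$ on complex functions $\zeta$ with $\zeta\in\R$ on $e_1$ and $\zeta\in e^{i\pi\alpha}\R$ on $e_2$. The function $z_1$ is an eigenfunction with eigenvalue $1$. The folding map
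\[\zeta\longmapsto|\zeta|\exp\big(i\min\{\pi\alpha,\angle(\zeta,\R)\}\big)\]
is $1$-Lipschitz and preserves both $|\zeta|$ and the boundary conditions. So some first eigenfunction takes values in the closed wedge $0\le\arg\zeta\le\pi\alpha$. Since $\pi\alpha\le\pi/2$, it is not orthogonal to $z_1$. Hence the first eigenvalue is $1$.

The same argument applies to $z_2$. Adding the two inequalities shows that every competitor $F$ satisfies
\[\int|\nabla F|^2\ge\int|\nabla f|^2|F|^2=\int|\nabla f|^2.\]
Equality implies $\Delta F+|\nabla f|^2F=0$, and pairing with $F$ gives $|\nabla F|=|\nabla f|$.

\emph{Step 2: there are $s'$ arbitrarily close to $s$, on either side, with $\mathcal D(s')<\mathcal D(s)$.}
The second fundamental form of $f$ is $c\Re dw^2$ with $c$ real, and $c\ne0$ because the genus is positive. So the principal curvature $\kappa$ in the $x$-direction has a fixed sign inside $\Qd$. For small $\epsilon\ne0$, the parallel surface $\cos\epsilon\,f+\sin\epsilon\,\nu$ satisfies the boundary conditions. Its metric is conformal to
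\[(\cos\epsilon-\kappa\sin\epsilon)^2dx^2+(\cos\epsilon+\kappa\sin\epsilon)^2dy^2,\]
and its area is $\int(\cos^2\epsilon-\kappa^2\sin^2\epsilon)\,dA<\mathcal D(s)$. Its modulus $s_\epsilon$ tends to $s$ as $\epsilon\to0$. Test the capacities between opposite sides with the functions $x/s$ and $y$. This shows that $s_\epsilon>s$ when $\epsilon\kappa<0$, and $s_\epsilon<s$ when $\epsilon\kappa>0$. A conformal parametrization of the parallel surface now gives $\mathcal D(s_\epsilon)<\mathcal D(s)$.

\emph{Step 3: $\mathcal D$ has no local minimum.}
Suppose $s_*$ is one, and let $F$ attain $\mathcal D(s_*)$. Its extension by reflection is weakly harmonic, and hence smooth \cite{Helein}. It is nonconstant, since the four mirrors have no common point. Its Hopf differential is a real multiple of $dw^2$, and stationarity in $s$ makes this multiple zero. So $F$ is a branched minimal immersion, and its unit normal $\nu$ is $\hCC$-equivariant.

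Logarithmic cutoffs give an invariant function $\eta$, vanishing near the branch points, with $\int(|\nabla\eta|^2-2\eta^2)\,dA<0$. By the second variation formula, the maps $\cos(\epsilon\eta)F+\sin(\epsilon\eta)\nu$ have smaller area than $F$ for small $\epsilon\ne0$. They satisfy the boundary conditions, and their moduli tend to $s_*$. This is a contradiction.

\emph{Conclusion.}
Suppose two reflective immersions had moduli $s_1<s_2$. By Step 2, the minimum of $\mathcal D$ on $[s_1,s_2]$ would be attained in the interior, contradicting Step 3. So their moduli agree, and by Step 1 so do their metrics. By the Gauss equation, their second fundamental forms $c\Re dw^2$ agree up to sign. Hence they are congruent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-wing}]
Let $M$ be such a surface, and identify it with $\Sigma_\lambda$ by Lemma \ref{lem:top}. Each $\tau_i$ fixes a point off $M$. It therefore preserves the sides of $M$ and reverses its orientation.

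The reflection $\tau_3$ fixes $\gamma^\perp$ pointwise and reverses the direction of $\gamma$. So it induces an anticonformal involution of $X$ which fixes $Q_0,Q_1$ and exchanges $P_0,P_1$. Hence $|\lambda|=1$, and this involution is $\sigma$. Likewise $\tau_1$ induces $\sigma'$.

The reflections of $\Sigma_\lambda$ in $e_1$ and $e_2$ are thus elements of the coset $\tau_1\CC$ fixing a point of $\gamma$. They are therefore reflections of the $z_1$-plane, and their mirrors meet at the angle $\pi\alpha$. The analogous statement holds for $e_3$ and $e_4$. After an isometry in $O(2)\times O(2)$, condition (a) holds, and (b) follows from Lemma \ref{lem:top}. So $M$ is reflective. This applies to $\xi_{m,k}$ too, and Proposition \ref{prop:uniq} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th} and \ref{th-imm}]
We have just seen that $\xi_{m,k}$ is reflective. Theorem \ref{thm:min} and Proposition \ref{prop:uniq} therefore give
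\[\Lambda_*=\area(\xi_{m,k}).\]
In the setting of either theorem, Lemma \ref{lem:top} lets us regard the competitor as an equivariant conformal immersion $f$ of some $\Sigma_\lambda$; for Theorem \ref{th} we first apply a M\"obius transformation. If $W(f)\ge4\pi b$, the inequality is strict by \eqref{eq:kusner}. Otherwise Proposition \ref{prop:gauss} gives $W(f)\ge\Lambda_*$.

Suppose $W(f)=\Lambda_*$. Then one of $(\lambda,G_+)$ and $(1/\lambda,G_-)$ is a minimizer. So $|\lambda|=1$, and both are minimizers. They share the positive metric $h=|\h|^2ds^2$, so their Hopf differentials $q_\pm$ have the same modulus by \eqref{eq:sinh}. Both satisfy $\sigma^*q_\pm=-\overline{q_\pm}$, and hence $q_-=\pm q_+$.

If $q_-=q_+$, then $G_+$ and $G_-$ differ by a rotation, by \eqref{eq:rigid}. This is impossible, since $G_+$ takes equal values over $P_0$ and $Q_0$ while $G_-$ does not. So $q_-=-q_+$, and \eqref{eq:gauss2} gives $\phi_1=0$, that is, $A_1=|\h|\,\mathrm{Id}$.

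Both Gauss maps are harmonic, so $\h$ is parallel. Thus $f+\h/|\h|^2$ is constant, and it is zero by equivariance. After a dilation, $f$ is a minimal immersion into $\s$ with fundamental forms $h$ and $\pm\Im q_+$. By Theorem \ref{thm:min} and Proposition \ref{prop:uniq}, it is congruent to $\xi_{m,k}$. The converse is immediate from the invariance of $W$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item By Theorem \ref{th}, $\xi_{m,k}$ is the unique surface of least area among embedded $\CC$-invariant minimal surfaces of genus $mk$. Without the reflections of Theorem \ref{th-wing}, we have not excluded such surfaces of larger area.
\item Kusner's conjecture itself remains open, and so does its restriction to surfaces invariant only under the rotation $\RP$ of order $g+1$. For that group the quotient is still a sphere with four cone points. However, the threshold \eqref{eq:thr} drops to $4\pi$, and the two Gauss maps lie in the same class, so our argument does not apply.
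\end{enumerate}
\end{remark}

\end{document}
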